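\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\tL}{\widetilde L}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Quantum Schr\"odinger groups]{Weak type $(1,1)$ and dilation-free endpoint estimates of quantum Schr\"odinger groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $e^{itL}(I+L)^{-s}$ on a semifinite von Neumann algebra at the critical order $s=n|1/2-1/p|$. For $1<p<\infty$ we prove the sharp $L_p$ bound under a single growth condition on the semigroup at complex times. This contains the theorem of Fan, Hong and Wang and removes from it the Markov property, the Markov dilation and the strong doubling condition. For $p=1$ we prove the sharp weak type bound under operator-order versions of the axioms of a doubling metric, without any Calder\'on--Zygmund decomposition. It applies to operator-valued functions on doubling spaces, quantum Euclidean spaces, matrix algebras, and the algebra of every discrete group with a finite dimensional cocycle. Two counterexamples show that the natural simplifications of both theorems are false.
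\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$, and let $L$ be a non-negative self-adjoint operator on $L_2(\M)$. The equation $i\partial_tu+Lu=0$, $u(0)=f$, is solved by $u(t)=e^{itL}f$. This group is in general unbounded on $L_p$ for $p\neq2$, and one looks for the estimate
\begin{equation}\label{Lp}
\|e^{itL}(I+L)^{-s}f\|_p\le C(1+|t|)^{\sigma_p}\|f\|_p,\qquad s\ge\sigma_p:=n\Big|\frac12-\frac1p\Big|,\quad 1<p<\infty,
\end{equation}
where $n$ is a dimension. For $L=-\Delta$ on $\R^n$, Miyachi \cite{Mi} proved \eqref{Lp}, and both exponents are optimal.

Now let $(X,d,\mu)$ be a metric measure space whose volumes $V(x,r)=\mu(B(x,r))$ satisfy $V(x,R)\le C(R/r)^nV(x,r)$ for $r\le R$. Suppose that, for some $m\geq2$, the heat kernel of $L$ obeys
\begin{equation}\label{GE}\tag{${\rm GE}_m$}
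|p_v(x,y)|\le\frac{C}{V(x,v^{1/m})}\exp\Big(-c\big(d(x,y)^m/v\big)^{\frac1{m-1}}\Big).
\end{equation}
Carron--Coulhon--Ouhabaz \cite{CCO} treated $s>\sigma_p$, and Chen--Duong--Li--Yan \cite{CDLY} reached $s=\sigma_p$. Extending work of Chanillo--Kurtz--Sampson \cite{CKS}, Chen--Duong--Li--Song--Yan \cite{CDLSY} then obtained the case $p=1$:
\begin{equation}\label{weak}
\|e^{itL}(I+L)^{-s}f\|_{1,\infty}\le C(1+|t|)^{n/2}\|f\|_1,\qquad s\ge n/2 .
\end{equation}

The noncommutative theory is due to Fan--Hong--Wang \cite{FHW}. Building on \cite{JMPX}, they introduced P-metrics and proved an $L_\infty\to BMO$ estimate for semigroups which admit one. They deduced \eqref{Lp} from the interpolation theorem of Junge--Mei \cite{JM}. This step requires a Markov semigroup with a Markov dilation, a restriction discussed in \cite[Section 3.2 and Remark 4.5]{FHW}. It also gives no weak type estimate at $p=1$.

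The weak type theory of noncommutative singular integrals rests on the Calder\'on--Zygmund decompositions of \cite{Pa,CCP}. Recent advances include convolution kernels under H\"ormander's condition \cite{HWWX} and critical Bochner--Riesz means on quantum tori \cite{Lai}. The kernel in \eqref{weak} does not satisfy H\"ormander's condition, and a general von Neumann algebra has no dyadic filtration on which to build such a decomposition. We know of no earlier noncommutative version of \eqref{weak}. The purpose of this article is to prove one, and to prove \eqref{Lp} without the Markovian assumptions.

\subsection{Main results}
Write $S_z=e^{-zL}$ for $\Re z>0$. Following \cite{FHW}, we call $\mathcal S=(S_v)_{v\geq0}$ a \emph{bounded semigroup} if it is a weak-$*$ continuous, uniformly bounded semigroup of normal, completely positive, $\tau$-symmetric maps on $\M$. Put
$$\|f\|_{BMO^c_{\mathcal S}}=\sup_{v>0}\big\|S_v|f-S_vf|^2\big\|_\infty^{1/2},\qquad \|f\|_{BMO_{\mathcal S}}=\max\{\|f\|_{BMO^c_{\mathcal S}},\|f^*\|_{BMO^c_{\mathcal S}}\}.$$
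The hypothesis of the first theorem involves nothing but the semigroup.

\begin{theorem}\label{A}
Let $\mathcal S$ be a bounded semigroup. Suppose that, for some $n>0$ and $\gamma>0$,
\begin{equation}\label{G}
\big\|S_v|S_zf|^2\big\|_\infty^{1/2}\le C\Big(\frac{|z|}{\Re z}\Big)^{n/2}\Big(\frac{\Re z}{v}\Big)^{\gamma}\|f\|_\infty,\qquad 0<\Re z\le v\le|z|,
\end{equation}
for all $f\in L_2(\M)\cap\M$. Then \eqref{Lp} holds for all $1<p<\infty$, and
$$\|e^{itL}(I+L)^{-s}f\|_{BMO_{\mathcal S}}\le C(1+|t|)^{n/2}\|f\|_\infty,\qquad s\ge n/2,\quad f\in L_2(\M)\cap\M.$$
\end{theorem}

The assumptions of the $BMO$ part of \cite[Theorem 1.1]{FHW} imply \eqref{G}, even when strong doubling is weakened to doubling (Proposition \ref{Pmetric}). So both conclusions of that theorem hold with no Markov property, no dilation and no strong doubling.

For $p=1$ we use inequalities between operators rather than between norms. Let $n>0$ and $m>1$, and set
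$$\varrho(z)=|z|(\Re z)^{\frac1m-1}.$$
This is the distance over which $S_z$ propagates. Let $(K_r)_{r>0}$ be normal unital positive maps on $\M$, to be thought of as averages at scale $r$. We impose the following conditions, for $f,g\in\M_+$ and $0<r\le R$.

\begin{itemize}
\item[(K1)] \emph{Symmetry:} $\tau(K_r(f)g)\le C\tau(fK_r(g))$.
\item[(K2)] \emph{Doubling:} $K_rf\le C(R/r)^nK_Rf$.
\item[(K3)] \emph{Triangle inequality:} $K_rK_rf\le CK_rf$ and, for invertible $f$,
$$K_r\big((K_rf)^{-3/4}\big)\le C(K_rf)^{-3/4}.$$
\item[(K4)] \emph{Heat kernel bound:} $S_{r^m}=\sum_{l=0}^3i^lH_{r,l}$ on $L_1(\M)\cap\M$, where the maps $H_{r,l}$ are completely positive on $\M$ and $H_{r,l}f\le CK_rf$.
\item[(K5)] \emph{Propagation:} if $R\ge\varrho(z)$ and $y\in L_2(\M)$, then
$$K_R|S_zy|^2\le CK_R|y|^2,\qquad K_R|(S_zy)^*|^2\le CK_R|y^*|^2 .$$
\end{itemize}

The semigroup need not be positive here. Condition (K3) is a Harnack inequality in the spirit of \cite{DR}, and (K5) is an order version of \cite[Lemma 2.9]{FHW}.

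\begin{theorem}\label{B}
Under {\rm (K1)--(K5)}, the weak type estimate \eqref{weak} holds for all $f\in L_1(\M)$ and $t\in\R$. Moreover \eqref{Lp} holds for all $1<p<\infty$.
\end{theorem}

The example $L=-\Delta$ shows that the exponents in both theorems are optimal \cite{Mi,CDLSY}. For $\gamma=0$, condition \eqref{G} is equivalent to
\begin{equation}\label{G0}
\|S_z\|_{\infty\to\infty}\le C(|z|/\Re z)^{n/2},
\end{equation}
the usual route to $s>\sigma_p$. One would like \eqref{G0} alone to give \eqref{Lp}, and \eqref{G} alone to give \eqref{weak}. Both statements are false, even on commutative algebras.

\begin{theorem}\label{C}
There are symmetric Markov semigroups on countable measure spaces with the following properties.
\begin{itemize}
\item[(a)] For any given $n>0$: \eqref{G0} holds, but $e^{iL}(I+L)^{-\sigma_p}$ is unbounded on $L_p$ for every $p\in(1,\infty)\setminus\{2\}$.
\item[(b)] For any given $0<n<1$: \eqref{G} holds with $\gamma=n/4$, but $e^{iL}(I+L)^{-n/2}$ is not of weak type $(1,1)$.
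\end{itemize}
\end{theorem}

\begin{remark}
Conditions (K1)--(K5) hold in every model treated in \cite{FHW}. We do not know whether the abstract P-metric axioms imply them, or imply \eqref{weak}.
\end{remark}

Both positive results start from a dyadic decomposition in frequency. The proofs then take three steps.

\smallskip
\textbf{Step 1:} Show that the dyadic pieces are almost disjoint in $L_p$, $p>2$.

The gain $\gamma$ makes the product of two distant pieces small, and we expand an even power of their sum. This avoids interpolation with $BMO$. Related ideas appear in Carbery's almost-orthogonality lemma \cite{Ca} and in \cite{PRS,RS}.

\smallskip
\textbf{Step 2:} Prove a packing inequality for the averages of $f\in L_1$.

This replaces stopping times. It is a noncommutative relative of the weak $\ell_1$ inequalities in \cite{CDDD,BSVY}, and it follows from a telescoping sum of resolvents.

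\smallskip
\textbf{Step 3:} Cut the smoothed data at a height that depends on the frequency.

The low parts are summed in $L_2$. The high parts are summed in $L_q$ for some $q<1$, using weights built from the data.

\subsection{Applications}
Section \ref{apps} verifies (K1)--(K5) in the following settings.

\smallskip
\textbf{Example A. Operator-valued setting.} For any $L$ satisfying \eqref{GE}, the operator $L\otimes id_\M$ satisfies \eqref{Lp} and \eqref{weak}. The heat kernel may be complex. The choice $\M=\mathbb C$ gives new proofs of the Gaussian results of \cite{CDLY,CDLSY}.

\smallskip
\textbf{Example B. Quantum Euclidean spaces and matrix algebras.} We obtain \eqref{weak} for the Laplacian of $\mathcal R_\Theta$, uniformly in $\Theta$. We also show that the Schur multiplier $e^{it|j-k|^2}(1+|j-k|^2)^{-1/2}$ maps the trace class into the weak trace class.

\smallskip
\textbf{Example C. Group von Neumann algebras.} We obtain \eqref{weak} for every discrete group with an $n$-dimensional cocycle. Neither the group nor the action needs to be amenable.

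\subsection{Notation and structure of the paper}
We write $A\lesssim B$ for $A\le CB$, also when $A,B$ are positive operators, and $A\simeq B$ when $A\lesssim B\lesssim A$. Constants may depend on $p$, $s$ and the constants in the hypotheses, but never on $t$. We put $|y|^2=y^*y$ and $\|y\|_{1,\infty}=\sup_{\lambda>0}\lambda\,\tau(\chi_{(\lambda,\infty)}(|y|))$. Standard facts on singular numbers and on $L_q$, $q>0$, are taken from \cite{FK}. Operators are first defined on $L_1(\M)\cap\M$ and then extended by density. Norms on $L_\infty$ refer to $L_2(\M)\cap\M$.

Section \ref{prelim} contains the common preparations. Sections \ref{secA}, \ref{secB} and \ref{secC} prove Theorems \ref{A}, \ref{B} and \ref{C}. Section \ref{apps} treats the examples.

\section{Growth conditions and dyadic decomposition}\label{prelim}

\subsection{The growth condition}
Let $(\Phi_v)_{v>0}$ be uniformly bounded normal positive maps on $\M$ with $\tau(\Phi_v(f)g)\lesssim\tau(f\Phi_v(g))$ for $f,g\geq0$. Taking $g=1$ shows that they are uniformly bounded on $L_1$. For $y\in L_2$ put
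$$N_v(y)=\|\Phi_v|y|^2\|_\infty^{1/2}\in[0,\infty].$$
This is the supremum of the $L_2$-continuous seminorms $\tau(a\Phi_v|y|^2)^{1/2}$ over $a\in(L_1\cap\M)_+$ with $\|a\|_1\le1$. So Minkowski's inequality holds for $N_v$ along integrals and series that converge in $L_2$.

\begin{definition}\label{defG}
We say that $L$ satisfies the \emph{growth condition} relative to $(\Phi_v)$ if, for some $\gamma>0$ and all $f\in L_2\cap\M$,
\begin{gather}
|S_vf|^2\lesssim\Phi_v|f|^2,\qquad v>0,\label{G1}\\
N_v(S_zf)\lesssim(|z|/\Re z)^{n/2}(\Re z/v)^\gamma\|f\|_\infty,\qquad 0<\Re z\le v\le|z|,\label{G2}
\end{gather}
and if both remain true when every square $y^*y$ is replaced by $yy^*$.
\end{definition}

In the setting of Theorem \ref{A} this holds with $\Phi_v=S_v$. Indeed \eqref{G1} is the Kadison--Schwarz inequality, and $(S_zf)^*=S_{\bar z}f^*$ gives the row versions.

In the setting of Theorem \ref{B} it holds with $\Phi_v=K_{v^{1/m}}$. Here \eqref{G1} follows from (K4) and the Kadison--Schwarz inequality. If $\Re z\le v\le|z|$ and $r=v^{1/m}$, then
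\begin{equation}\label{ratio}
(\Re z)^{1/m}\le r\le\varrho(z),\qquad \frac{\varrho(z)}r=\frac{|z|}{\Re z}\Big(\frac{\Re z}v\Big)^{1/m}.
\end{equation}
By (K2) and (K5), $K_r|S_zf|^2\lesssim(\varrho(z)/r)^n\|f\|_\infty^2$. This is \eqref{G2} with $\gamma=n/(2m)$. The row versions are proved in the same way.

\subsection{Comparison with P-metrics}
In this subsection only, we use the notation of \cite[Section 2.5]{FHW}. Put $e_r=E_\rho(q_r)^{-1/2}$ and $\|\xi\|_c=\|E_\rho|\xi|^2\|^{1/2}$.

\begin{proposition}\label{Pmetric}
Let $\mathcal S$ be a bounded semigroup with a P-metric satisfying the algebraic, topological and operator conditions of \cite{FHW}, and the doubling inequality $e_rE_\rho(q_R)e_r\lesssim(R/r)^n$ for $r\le R$. Then \eqref{G} holds with $\gamma=n/(2m)$.
\end{proposition}

\begin{proof}
Let $r=v^{1/m}$, $R=\varrho(z)$ and $f\in\mathcal A_\M$. We use \cite[Lemma 2.9]{FHW}, whose proof needs the doubling inequality but not strong doubling. In view of \eqref{ratio}, it states that for $\xi\in\mathcal N_\rho$
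$$\|\pi(S_z)(\xi b_{j,R})q_re_r\|_c\lesssim \exp\big(-c2^{\frac{jm}{m-1}}\big)\|\xi b_{j,R}e_r\|_c,\qquad j\ge1 .$$
Here $b_{1,R}=q_{2R}$ and $b_{j,R}=q_{2^jR}-q_{2^{j-1}R}$ for $j\geq2$. For $\xi=\rho_2(f)$, doubling gives $\|\xi b_{j,R}e_r\|_c\lesssim(2^jR/r)^{n/2}\|f\|_\infty$. The continuity condition (Ti) allows us to sum over $j$. Together with the defining properties of a P-metric, this yields
$$\big\|S_v|S_zf|^2\big\|_\infty^{1/2}\lesssim\big\|R_r|S_zf|^2\big\|_\infty^{1/2}=\|\pi(S_z)(\rho_2(f))q_re_r\|_c\lesssim(R/r)^{n/2}\|f\|_\infty .$$
By \eqref{ratio} this is \eqref{G} for $f\in\mathcal A_\M$.

Finally let $f\in L_2\cap\M$ with $\|f\|_\infty\le1$. By Kaplansky's theorem there are contractions $f_i,a_j\in\mathcal A_\M$ with $f_i\to f$ and $a_j\to1$ in the strong-$*$ topology. Then $\lim_j\lim_if_ia_j=f$ in $L_2$. Lower semicontinuity gives \eqref{G} for $f$.
\end{proof}

\subsection{Dyadic decomposition}\label{dyadic}
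Assume the growth condition. Write $S_z=S_vS_{z-v}$ with $v=\Re z/2$. Then \eqref{G1} and \eqref{G2} give \eqref{G0}. By duality and interpolation,
\begin{equation}\label{Sz}
\|S_z\|_{p\to p}\lesssim(|z|/\Re z)^{\sigma_p},\qquad 1\le p\le\infty .
\end{equation}
Put $\tL=I+L$. For $b>0$, the operator $\tL^{-b}=\Gamma(b)^{-1}\int_0^\infty u^{b-1}e^{-u}S_u\,du$ is bounded on every $L_p$. So it suffices to prove each estimate at the critical value $s>0$, and for $t\ne0$.

We use the identity $\Gamma(s+2)\tL^{-s}=\int_0^\infty u^s(u\tL)^2e^{-u\tL}\frac{du}u$. With $v_k=2^{-k}|t|$, it gives
\begin{equation}\label{dec}
e^{itL}\tL^{-s}=T_0+|t|^s\sum_{k\ge4}2^{-ks}T_k,
\end{equation}
where the series converges strongly on $L_2$ and
\begin{align*}
T_0&=\frac{1}{\Gamma(s+2)}\int_{|t|/2}^\infty u^s(u\tL)^2e^{-u\tL}e^{itL}\frac{du}u,\\
T_k&=\frac{1}{\Gamma(s+2)}\int_{4v_k}^{8v_k}\Big(\frac u{v_k}\Big)^s(u\tL)^2e^{-u\tL}e^{itL}\frac{du}u .
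\end{align*}
Put $Q_k=v_k\tL e^{-v_k\tL}$. Define bounded functions $B_k$ and $U_k$ of $L$ by
$$T_k=B_kQ_k=U_kS_{v_k}^2 .$$

\begin{lemma}\label{pieces}
The operators $T_0$, $Q_k$ and $vLS_v$ are uniformly bounded on $L_p$, $1\le p\le\infty$. Let $A_k$ be any one of $T_k,B_k,U_k$. Then the following hold.
\begin{itemize}
\item[(i)] $A_k=\int S_z\,d\nu_k(z)$, where $\nu_k$ is a complex measure with $\|\nu_k\|\lesssim1$, supported in
$$D_k=\{z:\ v_k\le\Re z\le12v_k,\ |t|/2\le|z|\le2|t|\}.$$
\item[(ii)] $\|A_k\|_{p\to p}\lesssim2^{k\sigma_p}$ for $1\le p\le\infty$. If $12v_k\le v\le|t|/2$, then
$$N_v(A_kf)\lesssim2^{kn/2}(v_k/v)^\gamma\|f\|_\infty.$$
\item[(iii)] $\|\sum_kA_kf_k\|_2^2\lesssim\sum_k\|f_k\|_2^2$, and $A_k=S_{v_k}A_k'$ with $\|A_k'\|_{2\to2}\lesssim1$.
\end{itemize}
\end{lemma}

\begin{proof}
For $a=1,2$, Cauchy's formula gives
$$(u\tL)^ae^{-u\tL}e^{itL}=\frac{a!\,(-u)^a}{2\pi i}\oint_{|\zeta-u|=u/2}\frac{e^{-\zeta}S_{\zeta-it}}{(\zeta-u)^{a+1}}\,d\zeta .$$
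For $u\ge|t|/2$, \eqref{Sz} shows that this has norm $\lesssim e^{-u/2}$ on each $L_p$. Hence $T_0$ is bounded. The same formula with $t=0$ bounds $Q_k$, and its analogue for $L$ bounds $vLS_v$.

Each $A_k$ is an average, with bounded weights, of the operators above with $2v_k\le u\le8v_k$. This gives (i). Then (ii) follows from \eqref{Sz} and \eqref{G2}. The symbol of $A_k$ at $\lambda\geq0$ is $O(ye^{-3y/2})$, where $y=v_k(1+\lambda)$. So (iii) follows from the spectral theorem.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{secA}

\subsection{$L_\infty\to BMO$ boundedness}
Here $\Phi_v=S_v$ and $s=n/2$. Let $\|f\|_\infty\le1$, fix $v>0$, and put $v'=\min\{v,|t|/2\}$. The semigroup law gives $N_v(y)\lesssim N_{v'}(y)\lesssim\|y\|_\infty$. We claim that
\begin{equation}\label{bmo}
2^{-kn/2}N_v\big((I-S_v)T_kf\big)\lesssim\min\{(v_k/v')^\gamma,\ v'/v_k\}.
\end{equation}

If $12v_k\le v'$, apply Lemma \ref{pieces}(ii) to $(I-S_v)f$. If $12v_k>v'=v$, write
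$$(I-S_v)T_k=\int_0^vS_u\,(LS_{v_k})\,U_kS_{v_k}\,du,$$
which has norm $\lesssim2^{kn/2}v/v_k$ on $L_\infty$. If $12v_k>v'=|t|/2$, then $k=4$ and \eqref{bmo} is trivial.

The right side of \eqref{bmo} is summable in $k$, uniformly in $v$, and $T_0$ is bounded on $L_\infty$. So \eqref{dec} gives the column estimate. The row estimate follows on replacing $(t,f)$ by $(-t,f^*)$.

\subsection{$L_p$ boundedness}
This subsection uses only Definition \ref{defG}. It therefore also proves the second assertion of Theorem \ref{B}.

\begin{proposition}\label{disjoint}
For $2\le p<\infty$ and every finite sequence $(f_k)_{k\geq4}$,
$$\Big\|\sum_k2^{-k\sigma_p}B_kf_k\Big\|_p\lesssim\Big(\sum_k\|f_k\|_p^p\Big)^{1/p}.$$
\end{proposition}

\begin{proof}
The case $p=2$ is Lemma \ref{pieces}(iii). Since $\sigma_p$ is affine in $1/p$, complex interpolation of weighted $\ell_p(L_p)$ spaces reduces the problem to even integers $p\ge4$. Put $g_k=2^{-k\sigma_p}B_kf_k$, so that $\|g_k\|_p\lesssim\|f_k\|_p$. We first show that
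\begin{equation}\label{pair}
\|g_jg_k^*\|_{p/2}+\|g_j^*g_k\|_{p/2}\lesssim2^{-2\gamma|j-k|/p}\|f_j\|_p\|f_k\|_p .
\end{equation}
By H\"older's inequality and symmetry we may assume $k\ge j+4$. By \eqref{G1} and Lemma \ref{pieces},
\begin{align*}
\|B_jf\,(B_kg)^*\|_2^2&=\tau\big(|B_jf|^2|B_kg|^2\big)\lesssim\tau\big(\Phi_{v_j}(|B_j'f|^2)\,|B_kg|^2\big)\\
&\lesssim\tau\big(|B_j'f|^2\,\Phi_{v_j}|B_kg|^2\big)\lesssim2^{kn}2^{-2\gamma(k-j)}\|f\|_2^2\|g\|_\infty^2 .
\end{align*}
On the other hand,
$$\|B_jf\,(B_kg)^*\|_{p-2}\lesssim2^{jn/2}2^{k\sigma_{p-2}}\|f\|_\infty\|g\|_{p-2}.$$
Interpolate these two estimates for the bilinear map of $(f,g^*)$, with weights $2/p$ and $1-2/p$. The result is a bound $L_p\times L_p\to L_{p/2}$ with constant $C2^{(j+k)\sigma_p}2^{-2\gamma(k-j)/p}$. This controls the first term in \eqref{pair}. The row versions of \eqref{G1} and \eqref{G2} control the second in the same way.

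Now expand
$$\Big\|\sum_kg_k\Big\|_p^p=\sum_{k_1,\dots,k_p}\tau(g_{k_1}^*g_{k_2}\cdots g_{k_{p-1}}^*g_{k_p}).$$
Let $D=\max_ik_i-\min_ik_i$. Two adjacent indices differ by at least $D/p$. Apply \eqref{pair} to this pair and H\"older's inequality to the remaining factors. The term is then at most
$$C2^{-2\gamma D/p^2}\prod_i\|f_{k_i}\|_p\le C2^{-2\gamma D/p^2}\sum_i\|f_{k_i}\|_p^p .$$
For fixed $i$, $k_i$ and $D$ there are at most $(2D+1)^{p-1}$ tuples. Summation finishes the proof.
\end{proof}

We have $\sum_k\|Q_kf\|_2^2\lesssim\|f\|_2^2$ and $\sup_k\|Q_kf\|_\infty\lesssim\|f\|_\infty$. By interpolation, $\sum_k\|Q_kf\|_p^p\lesssim\|f\|_p^p$ for $p\ge2$. Take $s=\sigma_p$ in \eqref{dec} and $f_k=Q_kf$ in Proposition \ref{disjoint}. This proves \eqref{Lp} for $p>2$, and duality gives $1<p<2$. The proof of Theorem \ref{A} is complete. \qed

\section{Proof of Theorem \ref{B}}\label{secB}

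Throughout this section we assume (K1)--(K5) and put
$$q=\frac{16}{17},\qquad\psi(y)=\min\{y^{1/20},y^{-1/20}\},\qquad\omega(y)=y\psi(y).$$
The function $\omega$ is increasing, and $\omega(Cy)\le C^2\omega(y)$ for $C\ge1$. Comparing singular numbers, we get
\begin{equation}\label{mono}
0\le X\lesssim Y\quad\Longrightarrow\quad\tau(\omega(X))\lesssim\tau(\omega(Y)).
\end{equation}
We use freely that, for $0<a\le1$, the function $y^a$ is operator increasing and $y^{-a}$ is operator decreasing.

\subsection{Two lemmas on weights}

\begin{lemma}\label{flat}
Let $w=K_rf+\eps$ with $f\in\M_+$ and $\eps>0$. For $0<a\le3/4$,
$$K_r(w^a)\lesssim w^a,\qquad K_r(w^{-a})\simeq w^{-a}.$$
\end{lemma}

\begin{proof}
Jensen's inequality for unital positive maps \cite{Ch} says that $K_r(y^b)\le(K_ry)^b$ and $K_r(y^{-b})\ge(K_ry)^{-b}$ for $0<b\le1$. Since $w=K_r(f+\eps)$, (K3) gives $K_rw\lesssim w$. Hence $K_r(w^a)\lesssim w^a$ and $K_r(w^{-a})\gtrsim w^{-a}$. Finally, by Jensen's inequality and (K3),
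$$K_r(w^{-a})\le\big(K_r(w^{-3/4})\big)^{4a/3}\lesssim w^{-a}.\qedhere$$
\end{proof}

\begin{lemma}\label{holder}
Let $y\in L_1(\M)_+$, $w\in\M_+$ and $0<\theta<1$. Let $g$ be continuous on $[0,\infty)$ and positive on $(0,\infty)$. If $\tau(y\,g(w+\eps)^{-1})\le A$ for all $\eps>0$, then
$$\tau(y^\theta)\le A^\theta\,\tau\big(g(w)^{\theta/(1-\theta)}\big)^{1-\theta}.$$
\end{lemma}

\begin{proof}
The elements $y^{1/2}g(w+\eps)^{-1/2}$ have $L_2$ norm at most $A^{1/2}$. Let $c$ be a weak limit point as $\eps\to0$. Since $g(w+\eps)^{1/2}\to g(w)^{1/2}$ in norm, we have $y^{1/2}=c\,g(w)^{1/2}$. Apply H\"older's inequality with $\frac1{2\theta}=\frac12+\frac{1-\theta}{2\theta}$.
\end{proof}

\subsection{The packing inequality}
Put $r_k=v_k^{1/m}$.

\begin{proposition}\label{packing}
Let $f\in(L_1\cap\M)_+$ and $Y_k=2^{-kn}K_{r_k}f$. Then
$$\sum_k2^{kn}\tau(\omega(Y_k))\lesssim\|f\|_1 .$$
\end{proposition}

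\begin{proof}
Let $w=Y_k+\eps$ and $Z=K_{r_k}\psi(w)$. Lemma \ref{flat} gives both $Z\lesssim w^{1/20}$ and $Z\lesssim w^{-1/20}$. With $e=\chi_{[0,1]}(w)$, it follows that
$$Z\le2\big(eZe+(1-e)Z(1-e)\big)\lesssim\psi(w).$$
Letting $\eps\to0$, we get $K_{r_k}\psi(Y_k)\lesssim\psi(Y_k)$. By (K1),
$$2^{kn}\tau(\omega(Y_k))=\tau\big(K_{r_k}(f)\psi(Y_k)\big)\lesssim\tau\big(fK_{r_k}\psi(Y_k)\big)\lesssim\tau\big(f\psi(Y_k)\big).$$
It remains to show that $\sum_k\psi(Y_k)\lesssim1$.

By (K2), $Y_{k+d}\lesssim2^{-dn(1-1/m)}Y_k$. As $m>1$, we can fix $d$ so that $Y_{k+d}\le Y_k/2$ for all $k$. Put $A_k=Y_k^{1/20}$ and $\kappa=2^{-1/20}$. Then $A_{k+d}\le\kappa A_k$, and so
$$(1+A_{k+d})^{-1}-(1+A_k)^{-1}\ge(1+\kappa A_k)^{-1}-(1+A_k)^{-1}\ge\frac{1-\kappa}4\psi(Y_k).$$
The left side telescopes, and its partial sums are at most $d$.
\end{proof}

\subsection{An estimate below $L_1$}

\begin{proposition}\label{Lq}
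Let $0<r\le R$, $f\in(L_1\cap\M)_+$, $Y=K_rf$ and $0\le X\lesssim Y$. Put $G=X\chi_{(1,\infty)}(X)$. Let $H$ be completely positive with $H\lesssim K_r$ on $\M_+$. Let $U$ be an operator on $L_2$ with $K_R|Uy|^2\lesssim K_R|y|^2$ for all $y$. Then
$$\|UH(G)\|_q^q\lesssim(R/r)^{n(1-q/2)}\,\tau(\omega(Y)).$$
\end{proposition}

\begin{proof}
Put $P=G^{7/5}$, $w=K_rP$ and $V=(R/r)^nK_RP$. By (K2), $w\lesssim V$. By \eqref{mono},
\begin{equation}\label{Gtrace}
\tau(G^{19/20})\le\tau(\omega(X))\lesssim\tau(\omega(Y)).
\end{equation}
We first estimate the sizes of $w$ and $V$, and then use $V$ as a weight.

\smallskip
\emph{The size of $w$.} Let $g(y)=(y^{-3/4}+y^{-9/20})^{-1}$, with $g(0)=0$. We use in turn (K1), Lemma \ref{flat}, and $X+\eps\lesssim Y+\eps$:
\begin{align*}
\tau\big(w\,g(Y+\eps)^{-1}\big)&\lesssim\tau\big(P\,K_r(g(Y+\eps)^{-1})\big)\lesssim\tau\big(P\,g(Y+\eps)^{-1}\big)\\
&\lesssim\tau\big(P\,[(X+\eps)^{-3/4}+(X+\eps)^{-9/20}]\big)\le2\tau(G^{19/20}).
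\end{align*}
The last step holds because $X>1$ on the support of $P$. Note that $g(y)^2\le\min\{y^{3/2},y^{9/10}\}\le\omega(y)$. So Lemma \ref{holder} with $\theta=2/3$ and \eqref{Gtrace} give
\begin{equation}\label{wsize}
\tau(w^{2/3})\lesssim\tau(\omega(Y)).
\end{equation}

\smallskip
\emph{The size of $V$.} Apply (K1) and Lemma \ref{flat}, first at scale $R$ and then at scale $r$:
\begin{align*}
(r/R)^n\,\tau\big(V(V+\eps)^{-1/3}\big)&\lesssim\tau\big(P\,K_R((V+\eps)^{-1/3})\big)\lesssim\tau\big(P(V+\eps)^{-1/3}\big)\\
&\lesssim\tau\big(P(w+\eps)^{-1/3}\big)\lesssim\tau\big(P\,K_r((w+\eps)^{-1/3})\big)\\
&\lesssim\tau\big(w(w+\eps)^{-1/3}\big)\le\tau(w^{2/3}).
\end{align*}
Letting $\eps\to0$ and using \eqref{wsize}, we obtain
\begin{equation}\label{Vsize}
\tau(V^{2/3})\lesssim(R/r)^n\tau(\omega(Y)).
\end{equation}

\smallskip
\emph{A weighted $L_2$ estimate.} Put $h=UH(G)$ and $W=(V+\eps)^{-3/4}$. Lemma \ref{flat} gives $K_RW\simeq W$. By (K1) and the hypothesis on $U$,
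$$\tau(|h|^2W)\lesssim\tau\big(K_R(|h|^2)W\big)\lesssim\tau\big(K_R(H(G)^2)W\big)\lesssim\tau\big(H(G)WH(G)\big).$$
By Jensen's inequality,
$$H(G^{21/20})\lesssim K_r(P^{3/4})\le w^{3/4}\lesssim W^{-1}.$$
Apply $H$ to the entries of the positive matrix $\left(\begin{smallmatrix}G^{19/20}&G\\G&G^{21/20}\end{smallmatrix}\right)$. Together with the last inequality, this gives
$$\begin{pmatrix}H(G^{19/20})&H(G)\\H(G)&CW^{-1}\end{pmatrix}\ge0 .$$
Taking the Schur complement, we get $H(G)WH(G)\le CH(G^{19/20})$. Since $\tau\circ H\lesssim\tau\circ K_r\lesssim\tau$, \eqref{Gtrace} yields
$$\tau\big(|h|^2(V+\eps)^{-3/4}\big)\lesssim\tau(\omega(Y)),\qquad\eps>0 .$$

Finally apply Lemma \ref{holder} with $y=|h|^2$, the weight $V$, the function $x\mapsto x^{3/4}$ and $\theta=q/2=8/17$. Since $\frac34\cdot\frac\theta{1-\theta}=\frac23$, it gives
$$\|h\|_q^q\lesssim\tau(\omega(Y))^{q/2}\,\tau(V^{2/3})^{1-q/2}.$$
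Now \eqref{Vsize} completes the proof.
\end{proof}

\subsection{Weak type $(1,1)$ boundedness}
Take $s=n/2$ in \eqref{dec}. The operator $T_0$ is bounded on $L_1$. It suffices to prove that $\Sigma=\sum_{k=4}^J2^{-kn/2}T_k$ is of weak type $(1,1)$ uniformly in $J$, because these sums converge in $L_2$ and hence in measure. By linearity and homogeneity, it is enough to show that
\begin{equation}\label{goal}
\tau\big(\chi_{(32,\infty)}(|\Sigma f|)\big)\lesssim\|f\|_1,\qquad f\in(L_1\cap\M)_+ .
\end{equation}

Expand both heat factors in $T_k=U_kS_{v_k}^2$ by (K4). This writes $\Sigma f$ as a sum of sixteen terms, each a unimodular multiple of
$$\sum_k2^{kn/2}U_kH_k(X_k),\qquad H_k=H_{r_k,l},\quad X_k=2^{-kn}H_{r_k,l'}f .$$
Here $0\le X_k\lesssim Y_k$, with $Y_k$ as in Proposition \ref{packing}. Split $X_k=F_k+G_k$, where $G_k=X_k\chi_{(1,\infty)}(X_k)$.

The maps $H_k$ are uniformly bounded on $L_2$ by the Kadison--Schwarz inequality, and $F_k^2\le\omega(X_k)$. So Lemma \ref{pieces}(iii), \eqref{mono} and Proposition \ref{packing} give
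\begin{equation}\label{low}
\Big\|\sum_k2^{kn/2}U_kH_k(F_k)\Big\|_2^2\lesssim\sum_k2^{kn}\tau(\omega(Y_k))\lesssim\|f\|_1 .
\end{equation}

For $z\in D_k$ we have $\varrho(z)\le R_k:=2^{k+1}r_k$. By Lemma \ref{pieces}(i), the operator Cauchy--Schwarz inequality and (K5),
$$K_{R_k}|U_ky|^2\le\|\nu_k\|\int K_{R_k}|S_zy|^2\,d|\nu_k|(z)\lesssim K_{R_k}|y|^2 .$$
So Proposition \ref{Lq} applies. Since $\|\cdot\|_q^q$ is subadditive,
\begin{equation}\label{high}
\Big\|\sum_k2^{kn/2}U_kH_k(G_k)\Big\|_q^q\lesssim\sum_k2^{knq/2}\,2^{kn(1-q/2)}\tau(\omega(Y_k))\lesssim\|f\|_1 .
\end{equation}

Thus $\Sigma f$ is a sum of $32$ terms, each satisfying \eqref{low} or \eqref{high}. Chebyshev's inequality and the subadditivity of distribution functions give \eqref{goal}. This completes the proof of Theorem \ref{B}. \qed

\section{Proof of Theorem \ref{C}}\label{secC}

We construct finite examples indexed by an integer $J$. They satisfy the hypothesis uniformly in $J$, while the relevant norm tends to infinity. Their disjoint union then proves the theorem.

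\subsection{A family of Markov generators}
Fix $0<a<1/2$. Let $\Lambda\in2\pi\mathbb N$ be large in terms of $J$, and put $\Lambda_k=2^k\Lambda$. Constants below do not depend on $J$ or $\Lambda$. Let $\Omega$ be the disjoint union of copies $\Omega_0,\dots,\Omega_J$ of $\{-1,1\}^J$. Give $\Omega_j$ the uniform measure of total mass $\mu_j$, where $\mu_0=1\le\mu_j\le\Lambda_J^{2a}$. Let $\eta_k$ be the $k$-th coordinate function.

Let $\E_{-1}$ be the mean over $\Omega$. For $0\le k\le J$, let $\E_k$ be the conditional expectation given the index $j$ and $\eta_1,\dots,\eta_k$, and put $d_k=\E_k-\E_{k-1}$. For $1\le k\le J$, choose a real unit vector $\xi_k\in d_kL_2$ with $\|\xi_k\|_\infty\le2^{k/2}$. Let $P_k$ be the orthogonal projection onto $\mathbb C\xi_k$. Define
$$L_0=\sum_{k=0}^J\Lambda_kd_k=\Lambda(I-\E_{-1})+\sum_{k=1}^J\Lambda_{k-1}(I-\E_{k-1}),\qquad L=L_0+\pi\sum_{k=1}^JP_k .$$
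Off the diagonal, the kernel of $L$ is at most $-\Lambda/\mu(\Omega)+\pi2^{J+1}$. This is negative for large $\Lambda$, because $2a<1$. Also $L1=0$. So $L$, like $L_0$, generates a symmetric Markov semigroup. Moreover
\begin{equation}\label{formula}
S_z=e^{-zL_0}+\sum_ke^{-z\Lambda_k}(e^{-\pi z}-1)P_k,\qquad e^{iL}=I-2\sum_kP_k .
\end{equation}
Write $x=\Re z$. For $0<b\le1$ we have $\sum_k\Lambda_k^be^{-x\Lambda_k}\lesssim x^{-b}$. Summation by parts therefore gives
\begin{equation}\label{L0}
\|e^{-zL_0}\|_{\infty\to\infty}\lesssim1+\sum_k\min\{1,|z|\Lambda_k\}e^{-x\Lambda_k}\lesssim(|z|/x)^b .
\end{equation}

\subsection{Proof of (a)}
Choose $a$ and an integer $\ell$ with $n=2a\ell$. Let
$$\mu_k=\Lambda_k^{2a},\qquad e_j=\mu_j^{-1/2}\chi_{\Omega_j},\qquad\xi_k=\eta_k(e_0-e_k)/\sqrt2 .$$
Then $\|P_k\|_{\infty\to\infty}\lesssim\Lambda_k^a$ and $|e^{-\pi z}-1|\lesssim|z|^a$. By \eqref{formula} and \eqref{L0}, $\|S_z\|_{\infty\to\infty}\lesssim(|z|/x)^a$. So the Markov semigroup $S_z^{\otimes\ell}=e^{-z\mathbf L}$ on $\Omega^\ell$ satisfies \eqref{G0}.

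Put $\phi_k=(\eta_ke_k)^{\otimes\ell}$ and $\phi_k'=(\eta_ke_0)^{\otimes\ell}$. By \eqref{formula}, $e^{i\mathbf L}\phi_k=\phi_k'$. Both vectors lie in $(d_kL_2)^{\otimes\ell}$. These subspaces are mutually orthogonal and invariant, and $I+\mathbf L\lesssim\Lambda_k$ on the $k$-th one.

Let $p>2$ and $f=\sum_k\Lambda_k^{\sigma_p}\phi_k$. The summands have disjoint supports and unit $L_p$ norm, so $\|f\|_p=J^{1/p}$. For $g=e^{i\mathbf L}(I+\mathbf L)^{-\sigma_p}f$ we have
$$\langle g,\phi_k'\rangle=\Lambda_k^{\sigma_p}\langle(I+\mathbf L)^{-\sigma_p}\phi_k',\phi_k'\rangle\gtrsim1 .$$
The $\phi_k'$ are orthonormal and supported in $\Omega_0^\ell$, which has measure one. By Bessel's inequality, $\|g\|_p\gtrsim J^{1/2}$. So the operator norm is $\gtrsim J^{1/2-1/p}$. Duality covers $p<2$.

\subsection{Proof of (b)}
Let $a=n/2$ and $\mu_k=N:=\Lambda_J^{2a}$ for all $k\ge1$. Put
$$h_k=2^{(k-1)/2}\eta_k\,\chi_{\Omega_0\cap\{\eta_1=\dots=\eta_{k-1}=1\}},\qquad\xi_k=\alpha_kh_k+\beta_k\eta_k\chi_{\Omega_k},$$
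where $\beta_k=2^{-k/2}\Lambda_k^a/N$ and $\alpha_k=(1-\beta_k^2N)^{1/2}\ge2^{-1/2}$. Then $\|\xi_k\|_1\lesssim2^{-k/2}\Lambda_k^a$.

We have $0\le S_v\le e^{-vL_0}$ as operators on $L_2$. Comparing the diagonals of their kernels gives
$$\|S_v\|_{1\to\infty}\le N^{-1}+\sum_k2^ke^{-v\Lambda_k}\lesssim N^{-1}+(v\Lambda)^{-1}.$$
Also $\|\xi_k^2\|_1=1$ and $\|\xi_k^2\|_\infty\le2^k$. So, for $\|f\|_\infty\le1$,
$$\big\|S_v|P_kf|^2\big\|_\infty\le\|\xi_k\|_1^2\,\|S_v\xi_k^2\|_\infty\lesssim1+\Lambda_k^{2a}\min\{1,(v\Lambda_k)^{-1}\}\le1+(\Lambda_k/v)^a .$$
We insert this in \eqref{formula} and use \eqref{L0} with $b=a/2$. For $x\le v\le|z|$, this gives
\begin{align*}
\big\|S_v|S_zf|^2\big\|_\infty^{1/2}&\lesssim\Big(\frac{|z|}x\Big)^{a/2}+\sum_ke^{-x\Lambda_k}\min\{1,|z|\}\big(1+(\Lambda_k/v)^{a/2}\big)\\
&\lesssim\Big(\frac{|z|}x\Big)^{a/2}+\frac{|z|^a}{(xv)^{a/2}}\lesssim\Big(\frac{|z|}x\Big)^a\Big(\frac xv\Big)^{a/2}.
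\end{align*}
This is \eqref{G} with $\gamma=n/4$.

On the other hand,
$$e^{iL}(I+L)^{-a}=(I+L_0)^{-a}+\sum_kc_kP_k,\qquad|c_k|\simeq\Lambda_k^{-a}.$$
The first term is a contraction of $L_1$. Let $f$ be the unit point mass at the point $o\in\Omega_0$ whose coordinates all equal $1$. On $\Omega_k$, the function $\sum_jc_jP_jf$ has modulus $|c_k|\xi_k(o)\beta_k\simeq1/N$. The union of these sets has measure $JN$. So the weak type norm is at least $cJ-C$. This completes the proof of Theorem \ref{C}. \qed

\section{Applications}\label{apps}

\subsection{Operator-valued setting}

\begin{theorem}\label{opval}
Let $(X,d,\mu)$ be a doubling space of dimension $n$, and let $L$ be a non-negative self-adjoint operator on $L_2(X)$ satisfying \eqref{GE}. Then $L\otimes id_\M$ satisfies \eqref{Lp} and \eqref{weak} on $L_\infty(X)\bar\otimes\M$, with constants independent of $\M$.
\end{theorem}

\begin{proof}
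Put
$$k_r(x,y)=\frac{(1+d(x,y)/r)^{-4n}}{V(x,r+d(x,y))},\qquad K_rf(x)=\frac{\int k_r(x,y)f(y)\,d\mu(y)}{\int k_r(x,y)\,d\mu(y)} .$$
Summing over dyadic annuli shows that
\begin{equation}\label{moment}
\int k_r(x,y)\big(1+d(x,y)/r\big)^b\,d\mu(y)\simeq1,\qquad0\le b<4n .
\end{equation}
Doubling gives $k_r(x,y)\simeq k_r(y,x)$ and $k_r\lesssim(R/r)^nk_R$, hence (K1) and (K2). It also gives $|p_{r^m}|\lesssim k_r$. Writing $p_{r^m}$ as a combination of four non-negative kernels proves (K4).

We turn to (K3). For any $x,y,y'$, one of $d(x,y)$ and $d(y,y')$ is at least $d(x,y')/2$. Hence
$$k_r(x,y)k_r(y,y')\lesssim k_r(x,y')\big(k_r(x,y)+k_r(y',y)\big).$$
Integration in $y$ gives $K_rK_r\lesssim K_r$. Next, $r+d(y,y')\le(r+d(x,y'))(1+d(x,y)/r)$. So $k_r(x,y')\lesssim(1+d(x,y)/r)^{5n}k_r(y,y')$, and $K_rf(x)\lesssim(1+d(x,y)/r)^{5n}K_rf(y)$ for $f\geq0$. For invertible $f$, operator monotonicity gives
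$$(K_rf(y))^{-3/4}\lesssim\big(1+d(x,y)/r\big)^{15n/4}(K_rf(x))^{-3/4}.$$
Now \eqref{moment} completes the proof of (K3).

For (K5), Schur's test and \eqref{GE} give, for Borel sets $E,F$,
$$\|\chi_ES_v\chi_F\|_{2\to2}\lesssim\exp\big(-c(d(E,F)^m/v)^{1/(m-1)}\big).$$
We use the following Phragm\'en--Lindel\"of lemma \cite[Lemma 9]{Da}. Let $\varphi$ be analytic in $\Re z>0$ with $|\varphi|\le A$, and suppose $|\varphi(v)|\le Ae^{-Bv^{-b}}$ for $v>0$, where $0<b\le1$. Then $|\varphi(z)|\le A\exp(-\frac{Bb}2|z|^{-b-1}\Re z)$. With $b=1/(m-1)$, this yields
$$\|\chi_ES_z\chi_F\|_{2\to2}\lesssim\exp\big(-c(d(E,F)/\varrho(z))^{m/(m-1)}\big).$$
Fix $x$ and $R\ge\varrho(z)$. Let $E_0=B(x,R)$ and $E_j=B(x,2^jR)\setminus B(x,2^{j-1}R)$ for $j\geq1$. On $E_j$ we have $k_R(x,\cdot)\simeq a_j:=2^{-4nj}/V(x,2^jR)$, and $a_i/a_j\lesssim2^{5n|i-j|}$. If $|i-j|\ge2$, then $d(E_i,E_j)\ge2^{\max\{i,j\}-2}R$. Consequently
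$$(a_i/a_j)^{1/2}\|\chi_{E_i}S_z\chi_{E_j}\|_{2\to2}\lesssim2^{-|i-j|}.$$
So $S_z$ is bounded on $L_2(k_R(x,\cdot)\,d\mu)$, uniformly in $x$, $z$ and $R$. The same bound holds for Hilbert space valued functions. Apply it to $y\mapsto f(y)\zeta$, where $\zeta$ is a vector in the space on which $\M$ acts. This gives the first inequality in (K5). The complex conjugate of $S_z$ obeys the same weighted bound, which gives the second. The result now follows from Theorem \ref{B}.
\end{proof}

\subsection{Quantum Euclidean spaces, matrix algebras and group algebras}
We consider the three remaining models of \cite[Section 4]{FHW}.

\begin{theorem}\label{models}
The estimate \eqref{weak} holds, with a constant depending only on $n$, in each of the following cases.
\begin{itemize}
\item[(i)] $\M=\mathcal R_\Theta$ is an $n$-dimensional quantum Euclidean space, and $L\lambda_\Theta(\xi)=|\xi|^2\lambda_\Theta(\xi)$.
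\item[(ii)] $\M=B(\ell_2)$, $n=1$, and $Le_{j,k}=|j-k|^2e_{j,k}$.
\item[(iii)] $\M=\mathcal L(G)$ for a discrete group $G$, and $L\lambda(g)=|b(g)|^2\lambda(g)$, where $b:G\to\R^n$ is a cocycle for an orthogonal representation of $G$.
\end{itemize}
\end{theorem}

\begin{proof}
We use the normal injective unital $*$-homomorphisms $\sigma:\M\to L_\infty(\R^n)\bar\otimes\mathcal B$ from \cite[Section 4]{FHW}; the third goes back to \cite{JMP}. They are given by
\begin{gather*}
\sigma(\lambda_\Theta(\xi))=e^{2\pi i\langle\xi,\cdot\rangle}\otimes\lambda_\Theta(\xi),\qquad\sigma(e_{j,k})=e^{2\pi i(j-k)\cdot}\otimes e_{j,k},\\
\sigma(\lambda(g))=\sum_{h\in G}e^{2\pi i\langle b(h^{-1})-b((gh)^{-1}),\cdot\rangle}\otimes e_{gh,h},
\end{gather*}
with $\mathcal B=\mathcal R_\Theta$, $B(\ell_2)$ and $B(\ell_2(G))$ respectively. The cocycle law gives $|b(h^{-1})-b((gh)^{-1})|=|b(g)|$.

Let $\kappa\in L_1(\R^n)$ be radial. Convolution with $\kappa$ multiplies the three displayed elements by $\widehat\kappa(|\xi|)$, $\widehat\kappa(|j-k|)$ and $\widehat\kappa(|b(g)|)$. By normality it preserves $\sigma(\M)$, and so it induces a multiplier on $\M$. For $\kappa\ge0$ this multiplier is completely positive and $\tau$-symmetric.

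Apply this to the maps $K_r$ of Theorem \ref{opval} for $X=\R^n$ and $m=2$, and to the operators $e^{z\Delta/4\pi^2}$, which induce $S_z$. Condition (K1) holds by symmetry, and in (K4) we take $H_{r,0}=S_{r^2}$ and the other three maps equal to zero. The inequalities in (K2)--(K5) involve only these maps, the functional calculus and the operator order. The proof of Theorem \ref{opval} gives them for all bounded $\mathcal B$-valued functions, since such functions lie in the weighted space used for (K5). They therefore pull back to $\M$ through $\sigma$. No compatibility of $\sigma$ with traces is needed, which is why amenability plays no role. Theorem \ref{B} completes the proof.
\end{proof}

\end{document}
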